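# Dark soliton trains in standing waves: Instability of the sn branch of the nonlinear Schrödinger equation with an elliptic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral stability of the entire sn branch of the repulsive cubic nonlinear Schrödinger equation with potential $-V_0\,\mathrm{sn}^2(x,k)$. For every $0<k<1$ the solution is stable if and only if $V_0=0$. The new range is $-k^2<V_0<0$, where the instability is oscillatory. The proof is nonperturbative: it continues the linearized equation to a line through the complex poles of the potential, where its coefficients are positive. We also obtain instability for nontrivial phase solutions with small offset and for a single pinned dark soliton.

---

A repulsive, quasi-one-dimensional Bose–Einstein condensate in a standing light wave can be modeled by

$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi-V_0\,\mathrm{sn}^2(x,k)\,\psi. \tag{1}$$

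Bronski, Carr, Deconinck and Kutz [1] found stationary solutions with density $A\,\mathrm{sn}^2x+B$, where $A=V_0+k^2$. Three branches have trivial phase and are proportional to sn, cn and dn. The first is a train of dark solitons,

$$\psi=\sqrt A\;\mathrm{sn}(x,k)\,e^{-i(1+k^2)t/2},\qquad V_0>-k^2. \tag{2}$$

They showed that the dn branch is stable. Their numerics suggested that the other two are unstable throughout, but their analysis covered only small $|A|$.

Later work gave two instability criteria in terms of the linearized operator $L_+$ defined below. It suffices that $L_+$ be positive [2], or that zero lie inside one of its bands [3]. These ideas dispose of the cn branch and of (2) for $V_0>0$. At the integrable point $V_0=0$ the solution (2) is in fact stable [4,5].

There remains the range $-k^2<V_0<0$, in which the solitons sit at the minima of the potential. Here $L_+$ is indefinite and zero lies in a gap, so neither criterion applies. Instability is expected from a resonance between sound waves and a mode of negative energy. Such resonances have been treated perturbatively, for small amplitude [3] and for one soliton in a weak potential [6]. At finite amplitude the coupling might vanish, or the negative energy band might lie in a gap of the sound spectrum. We exclude both possibilities.

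**Theorem.** *Let $0<k<1$.*

*(i) The solution (2) is spectrally stable if and only if $V_0=0$. For $-k^2<V_0<0$ all of its unstable modes are oscillatory.*

*(ii) For each $V_0>-k^2$ with $V_0\ne0$, the nontrivial phase solutions of [1] are unstable for all sufficiently small $B>0$.*

*For $k=1$, the solution (2) is unstable for every $-1<V_0<0$.*

Two ingredients of the proof have precedents. Problems on the line of poles are a known tool for the scalar Lamé equation [7], and sign arguments on the real line exclude embedded eigenvalues for ground states [8].

***Trivial Phase Case –*** Write $k'^2=1-k^2$, and let $2K$ be the period of $\mathrm{sn}^2$. Add $(u+iv)e^{-i(1+k^2)t/2}$ to (2), linearize, and set $(u,v)=(R,iI)e^{-i\Omega t/2}$. Then $X=(R,I)$ satisfies

$$H(\Omega)X=0,\qquad H(\Omega)=\begin{pmatrix}L_+&\Omega\\ \Omega&L_-\end{pmatrix},\qquad X(x+2K)=e^{i\mu}X(x), \tag{3}$$

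where

$$L_-=-\partial_x^2+2k^2\mathrm{sn}^2x-1-k^2,\qquad L_+=L_-+\beta k^2\mathrm{sn}^2x,\qquad \beta=4A/k^2 .$$

By symmetry we may take $0\le\mu\le\pi$. Spectral stability means that (3) has nonzero solutions only for real $\Omega$. An unstable mode is oscillatory if $\Omega^2$ is not real. The range $-k^2<V_0<0$ is $0<\beta<4$. Inner products are taken over one period.

The Lamé operator $L_-$ has spectrum $[-1,-k^2]\cup[0,\infty)$, with edge eigenfunctions dn, cn and sn [9]. At each $\mu$ it has exactly one negative eigenvalue $-\ell$, with normalized eigenfunction $g$. In particular,

$$\ell=1,\ g\propto\mathrm{dn}\quad(\mu=0),\qquad\qquad \ell=k^2,\ g\propto\mathrm{cn}\quad(\mu=\pi).$$

Zero is an eigenvalue only at $\mu=\pi$, with eigenfunction sn.

At $\mu=0,\pi$ all operators split into even and odd parts. On odd functions $L_-\ge0$, so $L_+>0$. For $\beta=4$ we have $L_+(\mathrm{cn}\,\mathrm{dn})=0$, and zero is the top of the first band of $L_+$. Since $L_+$ increases strictly with $\beta$, it follows that for $0<\beta<4$ it is invertible at every $\mu$.

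We first recall the known cases. If at some $\mu$ the operator $L_+$ is positive and $L_-$ has a negative direction, then $L_+^{1/2}L_-L_+^{1/2}$ has an eigenvalue $\Omega^2<0$ [2]. For $\beta>4$ this happens at $\mu=\pi$. For the cn solution the two operators are $L_-+k^2$ and $L_-+k^2+4|A|\mathrm{cn}^2$, and it happens for $\mu$ slightly below $\pi$. The case $\beta=4$ is the stable one [4].

From now on $0<\beta<4$ unless stated otherwise. For a solution of (3) with $\Omega>0$,

$$\langle I,L_-I\rangle=\langle R,L_+R\rangle=-\Omega\langle R,I\rangle .$$

We call a nonzero solution *anomalous* if this number is $\le0$. Let $h_1\le h_2\le\dots$ be the eigenvalues of the self-adjoint operator $H(\Omega)$ at Bloch parameter $\mu$. The theorem rests on three statements.

**Lemma 1.** *(a) For fixed $\mu<\pi$ and any $\beta>0$, all anomalous modes have the same frequency.*

*(b) For $\mu<\pi$, this frequency satisfies $\Omega^2\le5$.*

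*(c) For $\mu=0$ or $\pi$, the even part of an anomalous mode is anomalous, and $\Omega\le\ell$.*

**Proposition 1.** *For $\Omega>0$ and $0<\mu<\pi$, the kernel of $H(\Omega)$ is at most one-dimensional.*

**Proposition 2.** *Let $\mu=0$ or $\pi$, let $\Omega$ be the frequency of an anomalous mode, and suppose $h_p(\Omega,\mu)=0$.*

- *If $k^2\ge\frac12$, then $p$ is even for $\mu=0$ and odd for $\mu=\pi$.*
- *If $k^2<\frac12$, then $p\le2$ for $\mu=0$ and $p\ge3$ for $\mu=\pi$.*

*Proof of part (i) of the theorem.* Suppose (2) is stable. For $\mu<\pi$, the form $\langle L_-\cdot,\cdot\rangle$ makes the $H^1$ Bloch functions a Pontryagin space with one negative square. The operator $L_-^{-1}L_+^{-1}$ is bounded, injective and self-adjoint in this space. By Pontryagin's theorem [10], every self-adjoint operator in such a space has an eigenvector of nonpositive square. Its eigenvalue here is $\Omega^{-2}$, which is positive by stability. Hence an anomalous mode exists. By Lemma 1(a) its frequency $\Omega_a(\mu)$ is unique.

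Let $\mu_n\to\mu\in[0,\pi]$ with $\mu_n<\pi$, and take normalized anomalous modes $(R_n,I_n)$. By Lemma 1(b), a subsequence converges in $C^2[0,2K]$ to a nonzero solution of (3) with $\Omega\ge0$ and $\langle I,L_-I\rangle\le0$. If $\Omega=0$, then $\mu=\pi$ and the limit is a multiple of $(0,\mathrm{sn})$. This is impossible, because

$$\langle I_n,L_+^{-1}I_n\rangle=\Omega_n^{-2}\langle R_n,L_+R_n\rangle\le0,\qquad\text{while}\qquad\langle\mathrm{sn},L_+^{-1}\mathrm{sn}\rangle>0 .$$

So the limit is anomalous. Thus $\Omega_a$ is continuous on $[0,\pi)$, and its limit points at $\pi$ are anomalous frequencies.

For $0<\mu<\pi$, Proposition 1 gives a unique $p$ with $h_p(\Omega_a(\mu),\mu)=0$. The $h_j$ are continuous, so $p$ is locally constant and hence constant. Letting $\mu\to0$ and $\mu\to\pi$ gives the same $p$ at both ends, which contradicts Proposition 2. This proves instability.

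It remains to exclude $\Omega^2=-z<0$. Odd antiperiodic modes have real $\Omega$, since there $L_+>0$ and $L_-\ge0$. In all other cases $L_-$ is invertible, and $L_++zL_-^{-1}$ would have a kernel. This operator is positive on $g^\perp$, so only its lowest eigenvalue can vanish. At $\beta=4$ that eigenvalue is negative for large $z$, and by [4] it vanishes for no $z>0$. It is therefore negative for all $z>0$, and it is smaller still for $\beta<4$. ∎

***Anomalous Modes –*** We prove Lemma 1. If two anomalous modes had different frequencies, their components $I$ would be independent and $L_-$-orthogonal. They would span a plane on which $L_-\le0$, although $L_-$ has only one nonpositive eigenvalue. This gives (a).

Nonzero odd solutions have $\langle R,L_+R\rangle>0$, which gives the first claim of (c). We may therefore assume that $\mu<\pi$ or that the mode is even. Then $I=-\Omega L_-^{-1}R$, and

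$$\langle R,L_-^{-1}R\rangle\le0,\qquad \langle R,L_-R\rangle\le\langle R,L_+R\rangle\le0 .$$

Write $R=R_0g+R^\perp$ with $R^\perp\perp g$. The Cauchy–Schwarz inequality gives

$$\|R^\perp\|^4\le\langle R^\perp,L_-R^\perp\rangle\langle R^\perp,L_-^{-1}R^\perp\rangle\le|R_0|^4 .$$

Normalize $R_0=1$ and pair $L_+R=\Omega^2L_-^{-1}R$ with $g$. With $q_j=\int\mathrm{sn}^{2j}|g|^2dx$, this yields

$$\Omega^2=\ell^2-\ell\beta k^2\langle g\,\mathrm{sn}^2,R\rangle\le\ell^2-\ell\beta k^2\Big(q_1-\sqrt{q_2-q_1^2}\Big). \tag{4}$$

The bracket is at least $-1$, which proves (b).

For (c) we need $q_2\le2q_1^2$. Put $\mathrm{sn}\,x=\sin\varphi$ and $\Delta=(1-k^2\sin^2\varphi)^{1/2}$. Then $g^2dx$ is a positive multiple of $\Delta\,d\varphi$ for $\mu=0$, and of $(\Delta-k'^2/\Delta)\,d\varphi$ for $\mu=\pi$. Both densities are power series in $\sin^2\varphi$ whose nonconstant coefficients are negative. Also $\int_0^\pi\cos4\varphi\,\sin^{2n}\varphi\,d\varphi\ge0$, with equality for $n=0$. Hence

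$$8q_2-8q_1+1=\int\cos4\varphi\;g^2dx\le0 ,$$

and $q_2\le q_1-\frac18\le2q_1^2$. ∎

***The Line of Poles –*** We allow $L_+$ to be replaced by $L_+-\lambda$ with $\lambda\ge0$. Put $x=iK'+y$, where $K'=K(k')$, and write $s=\mathrm{sn}\,y$. Since $k\,\mathrm{sn}\,x=1/s$, the system in (3) becomes

$$X''=WX,\qquad W=\begin{pmatrix}U+\beta s^{-2}-\lambda&\Omega\\ \Omega&U\end{pmatrix},\qquad U=2s^{-2}-1-k^2. \tag{5}$$

For real $y$ we have $U>0$. The bilinear Wronskian $\{X,\tilde X\}=X\cdot\tilde X'-X'\cdot\tilde X$ of two solutions is constant.

Let $N=2+\beta=\nu(\nu+1)$, so that $1<\nu<2$. The point $y=0$ is regular singular. The exponents are $-\nu,\nu+1$ in the first component and $-1,2$ in the second. Every solution is therefore $O(y^{-\nu})$, with derivative $O(y^{-\nu-1})$. The Frobenius method gives two real solutions whose components have the leading terms

$$Y\sim\Big(\frac{\Omega\,y^4}{12-N},\ y^2\Big),\qquad P\sim\Big(y^{\nu+1},\ \frac{\Omega\,y^{\nu+3}}{(\nu+1)(\nu+4)}\Big). \tag{6}$$

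Both $Y$ and $y^{-\nu-1}P$ are even and analytic at $0$. Letting $y\to0$ shows that $\{P,Y\}=0$.

All solutions are analytic in the strip $-2K'<\operatorname{Im}y<0$, which contains the real $x$ axis. They extend to real $y\notin2K\mathbb Z$. Define operators on the four-dimensional solution space by the following formulas on $0<y<2K$:

$$(MX)(y)=X(y+2K),\qquad (SX)(y)=X(-y),\qquad (JX)(y)=X(2K-y).$$

Here $M$ is the monodromy operator of (3). Both $S$ and $J$ reverse the sign of the Wronskian, and

$$J^2=1,\qquad M^{-1}=JS,\qquad SY=Y,\qquad SP=\theta P,\qquad \theta=e^{-i\pi(\nu+1)}\ne1. \tag{7}$$

*Proof of Proposition 1.* Here $\lambda=0$, so all entries of $W$ are positive. The components of $P,P',Y,Y'$ are positive near $0$, and by (5) they stay positive up to $y=K$. Evaluating at $K$ gives

$$\{P,JY\}=-(P\cdot Y'+P'\cdot Y)(K)<0 .$$

By (7),

$$\{P,(M^{-1}+M)Y\}=\{P,JY\}+\{P,S^{-1}JY\}=(1-\theta)\{P,JY\}\ne0 .$$

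Since $\{P,Y\}=0$, the operator $M+M^{-1}$ is not a multiple of the identity. But if $e^{i\mu}\neq\pm1$ had a two-dimensional eigenspace, then by complex conjugation so would $e^{-i\mu}$. This would give $M+M^{-1}=2\cos\mu$. ∎

At the ends of the band we need a finer statement.

**Lemma 2.** *Let $k^2\ge\frac12$, $\mu\in\{0,\pi\}$, $0<\Omega\le\ell$ and $\lambda\ge0$. With $L_+$ replaced by $L_+-\lambda$, the kernel of $H(\Omega)$ is at most one-dimensional.*

*Step 1: two solutions confined to a cone.* Define $\gamma>0$ and $\tau>0$ by

$$\gamma(\gamma-\beta+\lambda)=\Omega^2,\qquad \tau=\gamma/\Omega .$$

Let $G_\pm$ solve (5) with

$$G_+(K)=(\tau,1),\quad G_+'(K)=0,\qquad\qquad G_-(K)=0,\quad G_-'(K)=-(\tau,1).$$

Then $JG_\pm=\pm G_\pm$. We claim that both solutions $G=(G_1,G_2)$ satisfy

$$G_1>\tau G_2>0\qquad(0<y<K). \tag{8}$$

Let dots denote derivatives in $\xi=K-y$. Put $c=s^{-2}-1$, which increases from $0$ with $\xi$. The function $D=G_1-\tau G_2$ has zero initial data and obeys

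$$\ddot D=(U-\Omega^2/\gamma)D+\beta cG_1 .$$

Hence the ratio $r=G_1/G_2$ starts as $\tau+C\xi^4+\dots$ with $C>0$. It satisfies

$$\ddot r+2\frac{\dot G_2}{G_2}\dot r=\beta cr-F'(r),\qquad F(r)=\int_\tau^r\big[\Omega\rho^2-(\beta-\lambda)\rho-\Omega\big]d\rho .$$

As long as (8) holds, $\ddot G_2=UG_2+\Omega G_1>0$, so $G_2$ and $\dot G_2$ stay positive. The quantity

$$\mathcal E=\tfrac12\dot r^2+F(r)-\tfrac12\beta c\,(r^2-\tau^2)$$

starts at zero and has

$$\dot{\mathcal E}=-2(\dot G_2/G_2)\,\dot r^2-\tfrac12\beta\dot c\,(r^2-\tau^2)<0 .$$

A return of $r$ to $\tau$ would give $\mathcal E\ge0$, so there is none. This proves (8).

For a test function $\Xi$, put $E=W\Xi-\Xi''$. Then $\{G,\Xi\}'=-G\cdot E$, and

$$G\cdot E=(G_1-\tau G_2)E_1+G_2(\tau E_1+E_2).$$

By (8), the conditions

$$E_1>0,\quad \tau E_1+E_2\ge0\quad\text{on }(0,K),\qquad \{G,\Xi\}(K)\ge0 \tag{9}$$

imply $\{G,\Xi\}(0+)>0$. The boundary term in (9) is $\tau\Xi_1+\Xi_2$ for $G_-$, and the derivative of this combination for $G_+$.

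*Step 2: a double eigenvalue produces a meromorphic solution.* Take $\Xi=(0,s^2)$. Then $E=(\Omega s^2,\ 3(1+k^2)s^2-6k^2s^4)$, and (9) holds for both $G_\pm$. Since $Y-\Xi=O(y^4)$ and $\nu<2$, we obtain $\{G_\pm,Y\}>0$.

Let $w=e^{i\mu}=\pm1$, and suppose $\dim\ker(M-w)\ge2$. For $X$ in this kernel, (7) gives $SX=wJX$. Thus $(1+S)X$ lies in the two-dimensional space $\ker(J-w)$. Moreover $\{Y,(1+S)X\}=0$, because $SY=Y$.

Since $\{Y,G_w\}\ne0$, the vectors $(1+S)X$ span at most a line. Some nonzero $Z\in\ker(M-w)$ therefore satisfies $SZ=-Z$, and so $JZ=-wZ$. As $G_{-w}$ has the same parity about $K$,

$$\{G_{-w},Z\}=0. \tag{10}$$

The relation $SZ=-Z$ makes $Z$ single-valued and odd near $y=0$, hence meromorphic there. The only odd integer exponent is $-1$. After scaling, substitution in (5) gives

$$Z=\big(-\Omega s/N,\ 1/s\big)+O(y^3). \tag{11}$$

*Step 3: no such solution exists.* Let $\eta=\mathrm{cn}\,y$ for $\mu=0$ and $\eta=\mathrm{dn}\,y$ for $\mu=\pi$, so that $\eta^2=1-\ell s^2$. Put

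$$\chi=\frac{2(1-\eta)}{\ell s}-s=\frac{\ell s^3}{(1+\eta)^2},\qquad \alpha=\max\Big(0,\frac{\gamma-\beta}{\ell}\Big).$$

On $(0,K)$ we have $0<\chi<\ell s^3$. From $\gamma(\gamma-\beta)\le\Omega^2\le\ell^2$ and $\gamma>\alpha\ell$ we get

$$\alpha\gamma\le\ell,\qquad 0\le\alpha<1. \tag{12}$$

The operator $\Lambda=-\partial_y^2+U$ satisfies

$$\Lambda s^{-1}=0,\qquad \Lambda s=2s^{-1}-2k^2s^3,\qquad \Lambda(\eta/s)=-\ell\,\eta/s .$$

Hence $\Lambda\chi=2k^2s^3-\ell s-\ell\chi$. For the test function

$$\Xi=\Big(-\frac{\Omega s}{N},\ \frac1s-\frac{\alpha\gamma}{N}\chi\Big)$$

these identities give

$$E_1=\frac\Omega N\big[2k^2s^3+\lambda s-\alpha\gamma\chi\big],$$

$$\tau E_1+E_2=\frac\gamma N\big[2k^2(1-\alpha)s^3+(\alpha\ell+\beta-\gamma)s-\alpha(\gamma-\ell)\chi\big].$$

We have $\ell^2\le1\le2k^2$ and $\alpha\ell+\beta-\gamma\ge0$. By (12), also $\alpha(\gamma-\ell)\le\ell(1-\alpha)$. The first two conditions in (9) follow.

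Now consider the boundary term for $G_{-w}$. For $\mu=\pi$ it vanishes, because $\Xi$ is even about $K$. For $\mu=0$ it equals $1-(\gamma+\alpha\gamma)/N$. This is nonnegative, since $\gamma\le\beta+1$ and $\alpha\gamma\le1$.

Thus $\{G_{-w},\Xi\}(0+)>0$. By (11), $\{G_{-w},Z-\Xi\}=O(y^{2-\nu})\to0$. Hence $\{G_{-w},Z\}>0$, contradicting (10). ∎

***The Ends of the Band –*** We now prove Proposition 2. Let $\epsilon$ be the least positive eigenvalue of $L_-$ on odd functions at the given $\mu\in\{0,\pi\}$. The function $f=\mathrm{sn}\,\mathrm{cn}/\mathrm{dn}$ is positive on $(0,K)$, vanishes at both ends, and satisfies

$$L_-f=k'^2\,(3+2k^2\mathrm{sn}^2/\mathrm{dn}^2)\,f .$$

Pairing it with the lowest odd periodic eigenfunction gives

$$\epsilon\ge3k'^2\qquad(\mu=0). \tag{13}$$

Suppose first that $k^2<\frac12$. At $\mu=0$, the operator $H(\Omega)$ is bounded below by its value at $\beta=0$, which is unitarily equivalent to $(L_-+\Omega)\oplus(L_--\Omega)$. The second periodic eigenvalue of $L_-$ is $\epsilon$, since its higher gaps are closed. By Lemma 1(c) and (13), $h_3\ge\epsilon-\Omega>0$, so $p\le2$.

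At $\mu=\pi$, the form of $H(\Omega)$ is negative on the even vector $(0,\mathrm{cn})$. It is also negative on the odd vector $(-\delta\,\mathrm{sn},\mathrm{sn})$ for small $\delta>0$. Thus $h_2<0$ and $p\ge3$.

Now let $k^2\ge\frac12$, and put $T=L_+-\Omega^2L_-^{-1}$. On odd antiperiodic functions, define $T$ by restricting its quadratic form to $\mathrm{sn}^\perp$. Denote the even and odd eigenvalues of $T$ by $e_1\le e_2\le\dots$ and $o_1\le o_2\le\dots$.

These eigenvalues are continuous for $0\le\beta\le4$, $\Omega\ge0$, and strictly increasing in $\beta$. Each $o_m$ is nonincreasing in $\Omega$, and $o_m\ge\epsilon-\Omega^2/\epsilon>0$ for $\Omega<\epsilon$.

For $\Omega>0$, complete the square in $I$ in the form of $H(\Omega)$. Eigenfunctions of $T$ with eigenvalue $\lambda$ then correspond to the kernel considered in Lemma 2. The number of negative eigenvalues of $H(\Omega)$ is

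$$n(H)=\#\{e_m<0\}+\#\{o_m<0\}+\begin{cases}1,&\mu=0,\\ 2,&\mu=\pi.\end{cases} \tag{14}$$

One extra direction comes from $g$. At $\mu=\pi$ a second comes from the sn components of $R$ and $I$, which form a hyperbolic pair.

We claim that for $0<\beta<4$ and $0<\Omega\le\ell$,

$$o_m\ge0\quad\Longrightarrow\quad e_m<o_m<e_{m+1}. \tag{15}$$

The part of this rectangle where $o_m\ge0$ is connected, because it contains all small $\Omega$ and is preserved when $\Omega$ is lowered. By Lemma 2, $o_m$ meets no even eigenvalue on this set. It therefore suffices to check each inequality at one limiting point.

We use the standard eigenvalues $a_\nu^j,b_\nu^j$ of $-\partial_x^2+\nu(\nu+1)k^2\mathrm{sn}^2x$ [9, §29.3]. The even and odd periodic ones are $a^{2j}_\nu$ and $b^{2j}_\nu$. The even and odd antiperiodic ones are $b^{2j+1}_\nu$ and $a^{2j+1}_\nu$. Those with upper index $j$ lie below those with upper index $j+1$. For noninteger $\nu>0$,

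$$(a_\nu^j-b_\nu^j)\,\nu(\nu-1)\cdots(\nu-j+1)>0. \tag{16}$$

At $\Omega=0$, apart from the common shift $-1-k^2$, we have

$$e_m=a_\nu^{2m-2},\quad o_m=b_\nu^{2m}\quad(\mu=0),\qquad\qquad e_m=b_\nu^{2m-1},\quad o_m\le a_\nu^{2m+1}\quad(\mu=\pi).$$

The last relation follows from the min–max principle, and it is an equality at $\beta=0$. Hence $e_m<o_m$ at $\beta=\Omega=0$. For $1<\nu<2$, (16) gives $b_\nu^{2m}<a_\nu^{2m}$ and $a_\nu^{2m+1}<b_\nu^{2m+1}$. Hence $o_m<e_{m+1}$ at $\Omega=0$. This proves (15).

Let $\Omega$ now be the anomalous frequency. By Lemmas 1(c) and 2, the kernel of $H(\Omega)$ is one-dimensional and even. So $e_m=0$ for exactly one $m$. If $m>1$, then (15) gives $o_{m-1}<0$. We show that $o_m>0$.

Suppose instead that $o_m\le0$, and raise $\beta$ at fixed $\Omega$. Since $e_m\ge0$ along the way, (15) prevents $o_m$ from vanishing while $\beta<4$. Therefore $o_m\le0<e_m$ at $\beta=4$.

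Keep $\beta=4$, and let $\Omega_0\in[\epsilon,\Omega]$ be the first zero of $o_m$ as a function of frequency. Taking limits in (15) gives $e_m\le0$ at $\Omega_0$. So $e_m$ has a last zero $\Omega_1$ in $[\Omega_0,\Omega)$, after which it is positive. Since $\partial_\Omega T=-2\Omega L_-^{-1}$, first-order perturbation theory gives a kernel vector at $\Omega_1$ with $\langle R,L_-^{-1}R\rangle\le0$. This is an anomalous mode at $\beta=4$ with frequency $\Omega_1\ge\epsilon$. No such mode exists:

- For $\mu=\pi$ we have $L_+\ge0$, so $\langle R,L_+R\rangle\le0$ forces $L_+R=0$. Then $I=0$ and $R=0$.
- For $\mu=0$, direct calculation gives $L_+L_-1=k'^4$ and $\langle1,L_-1\rangle<0$. Thus $I=1$ defines an anomalous mode of frequency $k'^2$. Lemma 1(a) gives $\Omega_1=k'^2$, and $k'^2<\epsilon$ by (13).

Hence exactly $m-1$ even and $m-1$ odd eigenvalues of $T$ are negative. By (14), $p=n(H)+1$ equals $2m$ for $\mu=0$ and $2m+1$ for $\mu=\pi$. This proves Proposition 2 and completes part (i) of the theorem. ∎

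***Nontrivial Phase and the Solitary Wave Limit –*** For $A>0$, the profile $\phi_B$ of [1] with offset $B>0$ solves

$$-\phi''+2k^2\mathrm{sn}^2x\,\phi=(1+k^2+k^2B/A)\,\phi ,$$

$$\phi(0)=\sqrt B,\qquad \phi'(0)=\pm i\sqrt{(1+B/A)(A+Bk^2)} .$$

As $B\to0$ it tends to $\pm i\sqrt A\,\mathrm{sn}$ uniformly on bounded sets, and its Bloch multiplier tends to $-1$. Remove the Bloch factor from both the wave and the perturbation. The linearization then has periodic coefficients, which converge to those at $B=0$.

At fixed Bloch parameter, the Floquet determinant is entire in $\Omega$ and converges locally uniformly. By Hurwitz's theorem a nonreal zero persists, which proves (ii). The same argument shows that the unstable values of $\mu$ form an open set. For $V_0\neq0$, the solution (2) is therefore also unstable on every ring of length $4nK$ with $n$ large enough.

Finally let $k=1$ and $0<\beta<4$. On the line,

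$$L_-=-\partial_x^2-2\,\mathrm{sech}^2x,\qquad L_+=-\partial_x^2+\beta-N\,\mathrm{sech}^2x .$$

The discrete eigenvalues of $L_+$ are $\nu-2<0$ and $3\nu-3>0$, and its essential spectrum is $[\beta,\infty)$. So $\langle L_+\cdot,\cdot\rangle$ makes $H^1(\mathbb R)$ a Pontryagin space with one negative square.

The operator $L_-L_+$ with domain $H^5$ is symmetric in this space, and large negative numbers lie in its resolvent set. It is thus self-adjoint, and Pontryagin's theorem gives it an eigenvalue $\Omega^2$. This is nonzero because $L_-$ has no kernel in $L^2$.

Suppose $\Omega>0$, and take $\gamma,\tau$ as above with $\lambda=0$. Every solution that decays at $+\infty$ is a multiple of

$$G=e^{-\sqrt\gamma x}\Big[(\tau,1)+\sum_{n\ge1}G^{(n)}e^{-2nx}\Big],\qquad \operatorname{Re}x>0 .$$

If $G$ is an eigenfunction, it is therefore even or odd. Combining this with $G(x+i\pi)=e^{-i\pi\sqrt\gamma}G(x)$ gives $SG=\sigma G$ for some constant $\sigma$, where now $x=i\pi/2+y$.

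Up to a constant factor, the components of $G$ are positive and decreasing for large real $y$. Since $W$ has positive entries, this holds for all $y>0$. The components of $Y$ and $P$ are positive and increasing, so $\{G,Y\}$ and $\{G,P\}$ are both nonzero. As $S$ reverses Wronskians, we get $\sigma=-1$ and $\sigma\theta=-1$, which contradicts $\theta\ne1$. Thus $\Omega^2\notin[0,\infty)$, and the soliton is unstable. ∎

***Conclusions –*** For $0<k<1$, the spectral stability of the trivial phase solutions of [1] is now completely determined. The dn branch is stable, the cn branch is unstable, and the sn branch is unstable except at $V_0=0$. This proves the conjecture of [1], with the one exception forced by integrability.

A train of dark solitons placed at the minima of this lattice has no window of stability at any amplitude, and a sufficiently small offset does not stabilize it. The results are spectral. The proof gives no lower bound on the growth rate or on the offset needed for stability.
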